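\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}
\def\Prob{\mathop{\mathsf{Prob}}}
\def\bfE{\mathbf{E}}
\def\Oh{\mathcal{O}}
\def\RR{\mathscr{R}}
\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\EE{\mathcal{E}}
\def\sR{\mathsf{R}}
\def\sC{\mathsf{C}}
\def\sQ{\mathsf{Q}}
\def\rt{^{\mathsf T}}
\def\eps{\varepsilon}
\def\tail{\overline{\Phi}}

\title{\bf Exponential growth in Gaussian elimination\\ on random sparse matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\footnotesize {\bf Abstract.\quad}
Gaussian elimination with partial pivoting has small growth on dense Gaussian
matrices. We prove that this fails for sparse ones. If the pattern is that of a
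stencil of radius $W$ on an $N\times N$ grid in its natural order, with
$C\log N\le W\le N/(C\log N)$, then the growth factor exceeds $e^{N/W}$ with
probability tending to one. Thin grids give $n\times n$ matrices with
$\Oh(\log^2 n)$ nonzero entries per row and typical growth at least
$\exp(cn/\log^2 n)$. These matrices are nevertheless well conditioned
componentwise.}
\end{quote}

\section{Introduction}

The accuracy of a computed solution of $Ax=b$ depends on the condition of the
system and on the backward error of the algorithm. For sparse systems the
first of these is well understood on average. Given a pattern
$S\subseteq\{1,\ldots,n\}^2$, write $A\in\RR_S$ when $A$ has independent
$N(0,1)$ entries on $S$ and zeros elsewhere. Cheung and Cucker~\cite{CC} proved
that, for \emph{every} pattern admitting a nonsingular matrix and for Gaussian
$b$, the componentwise condition number satisfies
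\begin{equation}\label{eq:CC}
   \bfE\log_+\boldsymbol{c}(A,b)=\Oh(\log n).
\end{equation}
Substitution has a small componentwise backward error, so this explains the
accuracy observed for triangular systems. For other patterns $A$ must first be
factored, and the standard method is Gaussian elimination with partial pivoting
(GEPP). Wilkinson~\cite{Wilk} bounded its backward error in terms of the
\emph{growth factor}
$$
   \rho(A)=\frac{\max_{i,j,l}|a^{(l)}_{ij}|}{\max_{i,j}|a_{ij}|}\le 2^{n-1},
$$
where $a^{(l)}_{ij}$ are the entries after $l$ steps. Confidence in the method
rests on a statistical belief:
\begin{quote}
{\sl Partial pivoting can produce exponential growth, but the matrices on which
it does so are too rare to be met by chance.}
\end{quote}

For dense Gaussian matrices this belief, supported by the experiments of
Trefethen and Schreiber~\cite{TS}, is now a theorem. After a quasi-polynomial
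bound of Sankar~\cite{Sankar}, Huang and Tikhomirov~\cite{HT} showed that
$\rho(A)$ is polynomial with high probability. Urschel~\cite{Urschel} then
proved Trefethen's conjecture that it is at most $n^{1/2+o(1)}$. Spielman and
Yu~\cite{SY} showed that larger growth is more likely than had been expected,
although it remains a rare event.

Exponential growth is known to occur for structured matrices arising from
differential and integral equations~\cite{Wright,Foster}, and Shah and
Urschel~\cite{SU} showed that sparsity does not prevent it in the worst case.
These results concern particular values of the entries. They leave open whether
elimination, like conditioning in~\eqref{eq:CC}, is well behaved on average for
every pattern of zeros.

We show that it is not, and that it fails on a very familiar pattern. Consider
a grid with sides $N_1,\ldots,N_d$ and $n=N_1\cdots N_d$ points, numbered in the
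natural order with the first coordinate running fastest. The \emph{stencil
pattern of radius $W$} consists of the pairs of points $(x,y)$ with
$\|x-y\|_\infty\le W$. For this pattern, $\RR_S$ is the $d$-dimensional
non-symmetric Gaussian band matrix.

\begin{theorem}\label{th:main}
For every $d\ge2$ there is a constant $C$ with the following property. Let $S$
be the stencil pattern of radius $W$, where $W<N_2$ and
$C\log n\le W\le N_1/(C\log n)$. Then, for $A\in\RR_S$,
$$
   \Prob\left\{\rho(A)\ge e^{N_1/W}\right\}\ge 1-e^{-W/C}.
$$
\end{theorem}

Taking $d=2$ and $W=\lceil 2C\log N_1\rceil$ gives patterns with
$\Oh(\log^2n)$ entries in each row and column, and the following bounds.

\begin{corollary}\label{cor:main}
There is $c>0$ such that, for this $W$ and large $N_1$, with probability at
least $1-1/n$:
\begin{itemize}
\item[{\rm(i)}] on the $N_1\times N_1$ grid, $\rho(A)\ge\exp(c\sqrt n/\log n)$;
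\item[{\rm(ii)}] on the $N_1\times(W+1)$ grid, $\rho(A)\ge\exp(cn/\log^2 n)$.
\end{itemize}
\end{corollary}

In both cases the exponent is optimal up to a factor $\Oh(\log^2n)$. For (ii)
this follows from $\rho(A)\le2^{n-1}$. For (i) it follows from Bohte's bound
$\rho(A)\le2^{2p-1}$ for matrices of half-bandwidth $p$~\cite{Bohte}, since here
$p=W(N_1+1)$. Theorem~\ref{th:main} concerns exact arithmetic, and a floating
point version is proved in Section~\ref{sec:final}. We know of no earlier proof
of superpolynomial growth, with probability tending to one, for matrices whose
nonzero entries are independent standard Gaussians. Together
with~\eqref{eq:CC}, the theorem gives a different picture from the dense one:
\begin{quote}
{\sl For wide stencils on a grid, a typical system is well conditioned
componentwise, and yet partial pivoting typically produces exponential growth
on it.}
\end{quote}

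The reason is as follows. While the first line of the grid is being eliminated
there are many more rows than columns, and the pivoting rule decides which rows
to keep. It favours rows whose support is about to end, because these have
accumulated the most variance. The rows it keeps therefore form a nearly block
lower triangular matrix. Such a matrix shares the exponential normwise
ill-conditioning that Viswanath and Trefethen~\cite{VT} found in random
triangular matrices. This is harmless for substitution, but here it is passed
on to the columns of the second line.

Sections~\ref{sec:count} and~\ref{sec:cuts} show that the selected rows have
this shape, and Section~\ref{sec:growth} shows that every selection of this
shape produces growth. The description of the unselected rows as Gaussians
conditioned on a polytope is taken from~\cite{Sankar,HT}. The discretization in
Lemma~\ref{lem:net} is the random rounding of Livshyts~\cite{Liv}.
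Lemma~\ref{lem:gap} is a no-gaps statement in the spirit of Rudelson and
Vershynin~\cite{RV}, here for adaptively chosen rows.

\section{Preliminaries}

Intervals of indices are intervals of integers, and $[N]=(0,N]$. Logarithms are
natural, and unmarked norms are Euclidean or spectral. For $\Omega\subseteq[N]$
we write $\R^\Omega$ for the vectors supported on $\Omega$, $x_\Omega$ for the
projection of $x$ on this space, and $\gamma_\Omega$ for its standard Gaussian
measure. We put $\tail(x)=\Prob\{N(0,1)>x\}$.

We use three classical inequalities. In the first two, $Y$ is a centred
Gaussian vector and $K$ is a finite intersection of symmetric slabs.
\begin{description}
\item[(A)] (Anderson~\cite{And}.) For fixed $y$,
$\Prob\{Y+y\in K\}\le\Prob\{Y\in K\}$. In particular
$\gamma_{\Omega'}(K)\le\gamma_\Omega(K)$ when $\Omega\subseteq\Omega'$.
\item[(S)] (\v Sid\'ak~\cite{Sid}.) For a symmetric slab $K'$,
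$\Prob\{Y\in K\cap K'\}\ge\Prob\{Y\in K\}\Prob\{Y\in K'\}$.
\item[(I)] (Gaussian isoperimetry~\cite{Bor}.) If $f$ is a $1$-Lipschitz
function of a standard Gaussian vector and $\Prob\{f>a\}\le\tail(x)$, then
$\Prob\{f>a+y\}\le\tail(x+y)$ for all $y\ge0$.
\end{description}

The columns of one grid line form a matrix of the following kind.

\begin{definition}
A \emph{tall band} of width $m$ and slope $s$ is a random matrix $B$ with $N$
columns and independent rows, each of which has a \emph{type} $t\in(-m,N)$. A
row of type $t$ has law $\gamma_{(t,t+m]\cap[N]}$. There are exactly $s$ rows of
each type $t\ge0$ and at most $s$ of each negative type. Every column has at
least $sm/2$ nonzero entries.
\end{definition}

We assume throughout that
\begin{equation}\label{eq:range}
   m/2\le s\le m^d,\qquad C_0\log N\le m\le N/(C_0\log N),
\end{equation}
where $C_0$ is large enough in terms of $d$. Thus $m$, $s$ and $N/m$ exceed any
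given constant. \emph{With high probability} means with probability at least
$1-e^{-c_0m}$, where $c_0>0$ depends only on $d$. By~\eqref{eq:range}, we may
take union bounds over $N^{\Oh(1)}$ such events. Theorem~\ref{th:main} will
follow from the next result.

\begin{theorem}\label{th:band}
Let $B$ be a tall band satisfying~\eqref{eq:range} and let $B'$ be an
independent copy of it. With high probability, $N$ steps of GEPP on $[B\ B']$
produce an entry of modulus at least $e^{5N/m}$.
\end{theorem}

We fix the parameters
$$
  \theta=e^{-600},\qquad q=\lfloor\theta m\rfloor,\qquad k=3q,\qquad
  r=\lfloor m/80\rfloor,\qquad \lambda=\sqrt{\log s}.
$$
Any smaller constant $\theta$ would also do.

Let $b_i$ be the rows of $B$, let $\gamma_i$ be their laws, and let
$p_1,\ldots,p_N$ be the indices of the pivot rows. Let $u_j\in\R^{[j]}$ be the
vector orthogonal to $b_{p_1},\ldots,b_{p_{j-1}}$ whose $j$th coordinate is $1$.
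After $j-1$ steps the $j$th entry of row $i$ is $\langle b_i,u_j\rangle$. So
$p_j$ maximizes $|\langle b_i,u_j\rangle|$, and we call the maximum $\tau_j$. A
row of type $t\ge j$ gives the value $0$, and a row of type $j-1$ gives its own
$j$th entry. Hence, almost surely, $\tau_j>0$ and $p_j$ has type less than $j$.
Put
$$
  w_j=\frac{\lambda u_j}{\tau_j},\qquad
  K(J)=\{b:|\langle b,w_j\rangle|\le\lambda\mbox{ for all }j\in J\},\qquad
  K_j=K([j]).
$$

Let $\FF_j$ be the $\sigma$-field generated by the indices and all the entries
of the first $j$ pivot rows. Up to null sets, the event that these indices take
given values consists of a condition on those rows together with the conditions
$b_i\in K_j$ on the others. Therefore \emph{given $\FF_j$, the rows not yet
selected are independent with laws $\gamma_i(\,\cdot\mid K_j)$.} By induction
each $\langle b_i,u_j\rangle$ is, given $\FF_{j-1}$, either zero or has a
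density, so ties have probability zero.

\begin{definition}
For a set $I$ of $N$ rows, let $I_t$ be the set of its rows of type at most $t$.
The \emph{lag} of $I$ is $\nu(t)=|I_t|-t$. We call $t$ a \emph{near-cut} if
$\nu(t)\ge m-k$.
\end{definition}

Until Section~\ref{sec:growth}, $I$ is the set of pivots. The pivot rows are
linearly independent, so
\begin{equation}\label{eq:hall}
  \nu(t)\le m,\qquad\mbox{and any $g$ consecutive types contain at most $g+m$
  pivots.}
\end{equation}
At a near-cut, all but at most $k$ of the first $t+m$ columns are accounted for
by selected rows that end within those columns. In this sense $B_I$ is nearly
block lower triangular.

\section{Counting Pivots}\label{sec:count}

We first show that the lag never becomes small.

\begin{theorem}\label{th:lag}
With high probability, $\nu(t)\ge m/20$ for all $t\in[m,N-m]$.
\end{theorem}

The proof compares the number of pivots drawn from a set of rows with the
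measure lost by the polytopes $K_j$. For a set $\GG$ of rows and an interval $J$
of steps, let $X(\GG,J)$ be the number of $j\in J$ with $p_j\in\GG$, and let
$$
  H(\GG,J)=\sum_{j\in J}\ \sum_{i\in\GG\setminus\{p_1,\ldots,p_{j-1}\}}
  \log\frac{\gamma_i(K_{j-1})}{\gamma_i(K_j)}.
$$
If $J=(j_1,j_2]$, row $i$ contributes at most
$\log(\gamma_i(K_{j_1})/\gamma_i(K_{j_2}))$. Equality holds if the row is not
selected by step $j_2$.

\begin{lemma}\label{lem:mart}
The following event $\EE$ has high probability. Every row has
$\|b_i\|^2\le2m$ and, whenever $J$ is an interval and $\GG$ is the set of rows
with types in an interval,
$$
  H(\GG,J)\le 2X(\GG,J)+q/2,\qquad X(\GG,J)\le2H(\GG,J)+q/2.
$$
\end{lemma}

\begin{proof}
The bound on the rows is the usual $\chi^2$ tail estimate. For the rest,
condition on $\FF_{j-1}$. The values $|\langle b_i,u_j\rangle|$ of the
unselected rows are independent, and the distribution function of the $i$th one
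equals $\gamma_i(K_j)/\gamma_i(K_{j-1})$ at $\tau_j$. Let $\Psi_1$ be the
product of these distribution functions over $\GG$, and $\Psi_2$ the product
over the other rows. Step $j$ adds $-\log\Psi_1(\tau_j)$ to $H$. For
$\alpha<1$, it therefore multiplies $e^{\alpha H}(1-\alpha)^X$ by a factor whose
conditional mean is
$$
  \int_0^\infty(1-\alpha)\Psi_1^{-\alpha}\Psi_2\,d\Psi_1
  +\int_0^\infty\Psi_1^{1-\alpha}\,d\Psi_2
  =\int_0^\infty d(\Psi_1^{1-\alpha}\Psi_2)=1.
$$
Hence $\bfE\,e^{\alpha H}(1-\alpha)^X=1$. By Markov's inequality with
$\alpha=1/2$ and $\alpha=-1$, each of the two bounds fails with probability at
most $e^{-q/4}$. A union bound finishes the proof.
\end{proof}

\begin{lemma}\label{lem:width}
On $\EE$, every interval $\Omega\subseteq(m,N]$ with $|\Omega|\le m-q$ satisfies
$$
  1-\gamma_\Omega(K_N)\le\frac7{\theta s}\qquad\mbox{and}\qquad
  \|(w_j)_\Omega\|\le1\quad\mbox{for all $j$.}
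$$
\end{lemma}

\begin{proof}
There are $q$ consecutive nonnegative types whose supports contain $\Omega$.
Let $\GG$ be the set of their rows. By~\eqref{eq:hall},
$H(\GG,[N])\le2(q+m)+q/2\le3m$. At least $qs/2$ rows of $\GG$ are never
selected. By (A), each of them contributes at least
$-\log\gamma_\Omega(K_N)\ge1-\gamma_\Omega(K_N)$ to $H$. This gives the first
bound. If $\|(w_j)_\Omega\|>1$, then
$1-\gamma_\Omega(K_N)\ge2\tail(\lambda)=s^{-1/2+o(1)}$, which contradicts it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lag}]
Assume $\EE$. Let $h=\lfloor m/2\rfloor$, $J=(t,t+h]$ and
$g=-\log\gamma_J(K(J))$. Let $\GG^-$ and $\GG^+$ be the rows with types in
$(t-h,t]$ and $(t,t+h)$ respectively. Write $X^\pm$ and $H^\pm$ for the
corresponding quantities over $J$.

A row of $\GG^+$ has $\gamma_i(K_t)=1$ and, by (A),
$\gamma_i(K_{t+h})\ge e^{-g}$. So $H^+\le hsg$. The support of a row of $\GG^-$
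contains $J$, while membership in $K_t$ depends only on the first $t$
coordinates. Conditioning on those coordinates and applying (A) gives
$\gamma_i(K_{t+h})\le e^{-g}\gamma_i(K_t)$. At least $hs/2$ rows of $\GG^-$ are
never selected, so $H^-\ge hsg/2\ge H^+/2$.

The first $t$ pivots belong to $I_t$. Hence at most $\nu(t)$ steps of $J$ have a
pivot of type at most $t$, and the others have a pivot in $\GG^+$. Therefore
$$
  h-\nu(t)\le X^+\le4H^-+q/2\le8X^-+5q/2\le8\nu(t)+5q/2,
$$
which gives $\nu(t)\ge m/20$.
\end{proof}

\section{Near-cuts}\label{sec:cuts}

We now show that partial pivoting repeatedly drives the lag close to its
largest possible value.

\begin{theorem}\label{th:cuts}
With high probability, $[2m,N-2m]$ contains at least $N/(6m)$ near-cuts at
mutual distances at least $m$.
\end{theorem}

The idea is that, in the absence of near-cuts, $w_j$ has some mass on the
columns that only older rows can see. Those rows then win almost every
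comparison, and this creates a near-cut. We begin with a lemma that excludes
null vectors with too few effective coordinates. Put
$\Lambda=\lceil100/\theta\rceil$.

\begin{lemma}\label{lem:net}
For every $a\in(0,1]$ there is $\eps(a)\in(0,a]$, depending only on $a$, with
the following property. Fix $j_0\ge0$, an interval
$\Omega=(t_0,j]\subseteq[N]$ with $|\Omega|\le\Lambda m$, a set
$T\subseteq\Omega$, and an $\FF_{j_0}$-measurable subspace
$V\subseteq\R^{\Omega\setminus T}$. With probability at most $e^{-m}$, the event
$\EE$ holds and there is $w\in V\oplus\R^T$ such that
\begin{itemize}
\item[{\rm(i)}] $\|w\|\le\Lambda$ and $\|w_T\|\le\eps(a)$;
\item[{\rm(ii)}] at least $\dim V+q/4$ pivot rows selected after step $j_0$ are
orthogonal to $w$ and have a type $t\in[t_0,j)$ with
$\|w_{(t,t+m]}\|\ge a$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition on $\FF_{j_0}$. Let $\GG$ be the set of rows with types in $[t_0,j)$
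that are not yet selected. At most $2\Lambda m$ of them become pivots. On $\EE$,
Lemma~\ref{lem:mart} and~\eqref{eq:hall} give
$\prod_{i\in\GG}\gamma_i(K_{j_0})\ge e^{-3\Lambda m}$. This inequality is
$\FF_{j_0}$-measurable, so we may assume it.

Fix a vector $y$ and $\kappa\in(0,1]$. Call a row $i\in\GG$ of type $t$
\emph{flat} for $y$ if $y_{(t,t+m]}\ne0$ and
$|\langle b_i,y\rangle|\le\kappa\|y_{(t,t+m]}\|$. When $y_{(t,t+m]}\neq0$, this
describes a symmetric slab of $\gamma_i$-measure at most $\kappa$. Let
$f_i=1+\kappa^{-1}\mathbf 1\{i\mbox{ is flat}\}$ and
$\mu_i=\int f_i\,d\gamma_i\le2$, and put $\Theta=\prod_{i\in\GG}f_i/\mu_i$. Then
$$
  \bfE(\Theta\mid\FF_{j_0})\le\prod_{i\in\GG}\gamma_i(K_{j_0})^{-1}
  \le e^{3\Lambda m}.
$$
Given $\FF_N$, each row that was never selected has law
$\gamma_i(\,\cdot\mid K_N)$, so by (S) its factor has mean at least $1$. If $Y$
is the number of flat pivots in $\GG$, it follows that
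$\bfE(\Theta\mid\FF_N)\ge2^{-2\Lambda m}\kappa^{-Y}$. Hence
\begin{equation}\label{eq:flat}
  \Prob\{Y\ge v\mid\FF_{j_0}\}\le e^{5\Lambda m}\kappa^v\qquad(v\ge0).
\end{equation}

Write $\eps=\eps(a)$. Take orthonormal bases of $V$ and $\R^T$, and the lattice
of mesh $\eps/\sqrt m$ in these coordinates. Suppose that $\EE$ holds and that
$w$ satisfies (i) and (ii). Round the coordinates of $w$ to neighbouring lattice
values, independently and without bias. The result $y$ always has
$\|y-w\|\le\eps\sqrt\Lambda$. For each row in (ii), the mean of
$\langle b_i,y\rangle^2$ over the rounding is at most
$\eps^2\|b_i\|^2/(4m)\le\eps^2/2$. So for some outcome $y$ the sum of these
squares is at most $\Lambda m\eps^2$. All but $q/8$ of the rows then have
$\langle b_i,y\rangle^2\le8\Lambda m\eps^2/q$. If $\eps\sqrt\Lambda\le a/2$,
at least $\dim V+q/8$ pivots are therefore flat for $y$ with $\kappa=C_1\eps$.
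Here and below $C_1,C_2,C_3$ depend only on $a$.

In dimension $D\le\Lambda m$, comparison of volumes shows that a centred ball of
radius $R$ contains at most $e^{\pi m}(R/\eps+\sqrt\Lambda)^D$ lattice points.
The component of $y$ in $V$ has norm at most $2\Lambda$, and its component in
$\R^T$ has norm at most $\eps(1+\sqrt\Lambda)$. So $y$ lies in an
$\FF_{j_0}$-measurable set of at most $C_2^m\eps^{-\dim V}$ points.
By~\eqref{eq:flat}, the probability in the statement is at most
$$
  C_2^m\eps^{-\dim V}\,e^{5\Lambda m}(C_1\eps)^{\dim V+q/8}
  \le C_3^m\eps^{q/8}.
$$
This is at most $e^{-m}$ when $\eps$ is small enough.
\end{proof}

Call $z\in[(\Lambda+1)m,N-2m]$ \emph{regular} if at most $q/4$ of the steps in
$(z-2m,z+m)$ have a pivot of type less than $z-(\Lambda-1)m$. For the rest of
this section put $h=m-2q$.

\begin{lemma}\label{lem:gap}
There is an absolute constant $\eps\in(0,1)$ such that, with high probability,
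the following holds. If $z$ is regular, $(z-2m,z)$ contains no near-cut, and
$j\in(z,z+h]$, then
$$
  \|(w_j)_{(z,j]}\|\ge1/3\quad\Longrightarrow\quad
  \|(w_j)_{(z-q,z]}\|\ge\eps.
$$
\end{lemma}

\begin{proof}
Let $a_0=1/7$, $a_{l+1}=\eps(a_l)/3$, $l^*=\lceil20\Lambda/\theta\rceil$ and
$\eps=a_{l^*}$. We apply Lemma~\ref{lem:net} with $a=a_l$ for $l<l^*$. In each
application $T$ is a union of at most three intervals, and $V$ is defined
in terms of $j_0$, $\Omega$ and $T$. This makes $N^{\Oh(1)}$ applications. We
may therefore assume that $\EE$ holds and that none of them has a vector $w$ as
in that lemma.

Write $w=w_j$, $\Sigma=(z-q,z]$ and $t_0=z-(\Lambda-1)m$. Suppose that
$\|w_{(z,j]}\|\ge1/3$ and $\|w_\Sigma\|<\eps$. By Lemma~\ref{lem:width},
$\|w_{(t_0,j]}\|\le\sqrt{2\Lambda}\le\Lambda$. For $t\in[t_0,j)$ let
$\sigma(t)=\|w_{(t,t+m]}\|$. At most $2\Lambda m$ pivots have types in this
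range. So for some $l<l^*$, at most $q/4$ of them have
$a_{l+1}<\sigma(t)\le a_l$. We call these pivots \emph{intermediate}, and we
call a type \emph{null} if $\sigma(t)\le a_{l+1}$.

Choose $y\in(z,j]$ such that each of $(z,y]$ and $[y,j]$ carries at least half
of $\|w_{(z,j]}\|^2$. The support of every type in $[y-m,y)$ contains one of
these two intervals, so no such type is null. Let $t^+$ be the least null type
in $[y,j)$, or $t^+=j$ if there is none. Then $\|w_{(t^+,j]}\|\le a_{l+1}$.
Also, at most $j-t^+$ of the first $j-1$ pivots have type at least $t^+$,
because such pivots are selected after step $t^+$.

\smallskip
Case (i): some type in $[t_0,y)$ is null. Let $t^-$ be the largest such type and
let $x=t^-+m$, so that $x<y$. Take
$$
  j_0=0,\quad\Omega=(t^-,j],\quad T=(t^-,x]\cup\Sigma\cup(t^+,j],\quad
  V=\R^{(x,t^+]\setminus\Sigma}.
$$
Among the first $j-1$ pivots, the number with types in $(t^-,t^+)$ is at least
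$$
  (j-1)-|I_{t^-}|-(j-t^+)=(t^+-x)+(m-\nu(t^-))-1.
$$
If $x\le z-q$, then $\dim V=t^+-x-q$. Otherwise $t^-\in(z-2m,z)$, so $t^-$ is
not a near-cut and $m-\nu(t^-)>k$. In both cases the number above is at least
$\dim V+q-1$.

\smallskip
Case (ii): no type in $[t_0,y)$ is null. Take
$$
  j_0=j-2m,\qquad\Omega=(t_0,j],\qquad T=\Sigma\cup(t^+,j]\subseteq(j-m,j].
$$
The vectors of $\R^{[j]}$ orthogonal to the first $j_0$ pivot rows form a space
of dimension $2m$. This space contains $w$. It also contains $\R^T$, because
those rows vanish on $(j-m,j]$. Let $V$ be the projection on $\R^\Omega$ of its
vectors that vanish on $T$. Then $w_\Omega\in V\oplus\R^T$ and
$\dim V\le2m-q-(j-t^+)$. Since $z$ is regular, the number of steps in $(j_0,j)$
whose pivot has type in $[t_0,t^+)$ is at least
$$
  2m-1-(j-t^+)-q/4\ge\dim V+3q/4-1.
$$

In both cases the pivot rows just counted are orthogonal to $w_\Omega$, and none
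has a null type. After discarding the intermediate ones, at least $\dim V+q/4$
remain, and they all have $\sigma(t)>a_l$. Moreover
$\|w_T\|\le3a_{l+1}=\eps(a_l)$. Thus $w_\Omega$ satisfies (i) and (ii) of
Lemma~\ref{lem:net}, which is a contradiction.
\end{proof}

The next lemma turns a small advantage in variance into a large advantage in
probability.

\begin{lemma}\label{lem:dil}
Fix $\eps\in(0,1)$. Let $(Y_j)$ and $(Z_j)$ be independent centred Gaussian
vectors with at most $m$ coordinates. Suppose that, for every $j$,
$\mathrm{Var}\,Y_j\le1$, and either $\mathrm{Var}\,Y_j\le1/9$ or
$\mathrm{Var}\,Z_j\ge\eps^2$. If $s$ is large enough in terms of $\eps$, then
$$
  \Prob\{\max_j|Y_j+Z_j|>\lambda\}\le\frac7{\theta s}\quad\Longrightarrow\quad
  \Prob\{\max_j|Y_j|>\lambda\}\le s^{-1-\eps^2/4}.
$$
\end{lemma}

\begin{proof}
The indices with $\mathrm{Var}\,Y_j\le1/9$ contribute at most
$ms^{-9/2}\le2s^{-7/2}$. Let $f$ be the maximum of $|Y_j|$ over the other
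indices. If $f>(1-\eps^2)\lambda$, then at a maximizing index
$|Y_j+Z_j|>\lambda$ with conditional probability at least $\tail(\eps\lambda)$.
Since $\tail(a\lambda)=s^{-a^2/2+o(1)}$ for fixed $a>0$, we get
$$
  \Prob\{f>(1-\eps^2)\lambda\}\le s^{-1+\eps^2/2+o(1)}
  \le\tail\bigl((\sqrt{2-\eps^2}-o(1))\lambda\bigr).
$$
Now $f$ is a $1$-Lipschitz function of a standard Gaussian vector, and
$(\sqrt{2-\eps^2}+\eps^2)^2\ge2+\eps^2$. So (I) gives
$\Prob\{f>\lambda\}\le s^{-1-\eps^2/2+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cuts}]
Assume $\EE$ and the conclusion of Lemma~\ref{lem:gap}. We claim that every
regular $z$ has a near-cut in $(z-2m,z]$. Suppose that there is none in
$(z-2m,z)$, and let $J=(z,z+h]$. Regard the $w_j$ as fixed, let $g$ be a new
standard Gaussian vector, and for $j\in J$ put
$$
  Y_j=\langle g,(w_j)_J\rangle,\qquad Z_j=\langle g,(w_j)_{(z-q,z]}\rangle.
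$$
The interval $(z-q,z+h]$ has length $m-q$. So Lemmas~\ref{lem:width}
and~\ref{lem:gap} supply the hypotheses of Lemma~\ref{lem:dil}, and
$$
  \gamma_J(K(J))\ge1-s^{-1-\eps^2/4}.
$$
Let $\GG$ be the set of rows with types in $(z,z+h)$. Each has
$\gamma_i(K_z)=1$ and, by (A), $\gamma_i(K_{z+h})\ge\gamma_J(K(J))$. Hence
$H(\GG,J)\le2ms^{-\eps^2/4}\le q/4$, and so $X(\GG,J)\le q$. All the other
pivots among the first $z+h$ have type at most $z$. Thus
$\nu(z)\ge h-q=m-k$, which proves the claim.

We next count the regular points. Let $t_j$ be the type of $p_j$.
By~\eqref{eq:hall}, the $i$th smallest of the $t_j$ is at least $i-m$. So
$\sum_j(j-t_j)\le mN$, and every term is positive. Consequently at most
$N/(\Lambda-3)$ steps have $j-t_j>(\Lambda-3)m$. If
$z\in[(\Lambda+1)m,N-2m]$ is not regular, then $(z-2m,z+m)$ contains more than
$q/4$ of these steps. The number of such $z$ is at most
$12mN/((\Lambda-3)q)\le N/4$. So there are at least $N/2$ regular points.

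Finally, choose near-cuts in $[2m,N-2m]$ greedily from left to right, keeping
distance at least $m$. By the claim, every regular point lies in $[c,c+3m)$ for
some chosen $c$. Hence at least $N/(6m)$ are chosen.
\end{proof}

\section{Growth for a Fixed Set of Rows}\label{sec:growth}

In this section the pivoting rule plays no role. For a fixed set $I$ of $N$
rows, $\det B_I$ is a polynomial in the entries, so it is either identically
zero or almost surely nonzero. Call $I$ \emph{admissible} if the second
alternative holds and the lag of $I$ satisfies the conclusions of
Theorems~\ref{th:lag} and~\ref{th:cuts}.

\begin{theorem}\label{th:fixed}
With high probability, for every admissible $I$ there is a column $f$ of $B'$
such that $\|B_I^{-1}f_I\|\ge e^{6N/m}$.
\end{theorem}

An estimate for a single column would not survive the union bound over $I$. We
therefore follow the volume spanned by $k$ columns at once. Fix an admissible
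$I$, and let $F$ consist of the columns of $B'$ with indices in $(2m-k,2m]$.
For types $t<t'\le N-m$ and sets of columns $\Gamma\supseteq[t+m]$ and $\Omega$,
define quadratic forms in $\xi\in\R^k$ by
\begin{align*}
 \sR(t,t',\Gamma)(\xi)&=\min\bigl\{\|(F\xi-Bx)_{I_{t'}}\|^2:
     x\in\R^\Gamma,\ (F\xi-Bx)_{I_t}=0\bigr\},\\
 \sC(t,\Omega)(\xi)&=\min\bigl\{\|x_\Omega\|^2:
     x\in\R^N,\ (F\xi-Bx)_{I_t}=0\bigr\}.
\end{align*}
The constraints are solvable, because the rows of $I_t$ are linearly
independent and supported on $[t+m]$. We identify forms with their matrices,
and we measure a random positive semidefinite $k\times k$ matrix $\sQ$ by
$$
  [\sQ]=\bigl(\bfE(\det\sQ)^{-k}\bigr)^{-1/k^2}.
$$
This is $0$ if the expectation is infinite, and it is monotone in $\sQ$.
Minkowski's determinant inequality and the convexity of $y\mapsto y^{-k^2}$ give
\begin{equation}\label{eq:mink}
  [\sQ_1+\cdots+\sQ_\ell]\ge\ell\min_i[\sQ_i].
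\end{equation}

\begin{lemma}\label{lem:steps}
Let $t<t'<t+m$, and write $\sR=\sR(t,t',\Gamma)$. Suppose that
$\Delta=|I_{t'}|-|\Gamma|>3k$. Then:
\begin{itemize}
\item[{\rm(i)}] $[\sR]\ge(\Delta-3k)\,[\sC(t,\Omega)]$ for $\Omega=(t',t+m]$;
\item[{\rm(ii)}] $[\sC(t',\Omega)]\ge[\sR]/(|\Omega|+2k)$ for
$\Omega=[t'+m]\setminus\Gamma$;
\item[{\rm(iii)}] $[\sR(t,t',[t+m+1])]\ge e^{-1/(\Delta-3k)}[\sR]$ if
$\Gamma=[t+m]$.
\end{itemize}
\end{lemma}

\begin{proof}
In each part we may assume that the form on the right is almost surely positive
definite. Let $J=I_{t'}\setminus I_t$ and
$V=\{x\in\R^\Gamma:B_{I_t}x=0\}$, so that $\dim V=|\Gamma|-|I_t|$. Let $P$ be
the orthogonal projection of $\R^J$ onto $(B_JV)^\perp$. Its rank is at least
$|J|-\dim V=\Delta$. Choose a matrix $\Xi$ with columns in $\R^\Gamma$,
depending only on the rows $I_t$ of $B$ and $F$, such that
$B_{I_t}\Xi=F_{I_t}$. Then
\begin{equation}\label{eq:gram}
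  \mbox{$\sR$ is the Gram matrix of the columns of }P(F_J-B_J\Xi).
\end{equation}

(i) The block $G=B_{J,\Omega}$ is a full standard Gaussian matrix. Choose $\Xi$
so that $\Xi\xi$ attains the minimum in $\sC=\sC(t,\Omega)$. Then the columns of
$\Xi_\Omega$ have Gram matrix $\sC$ and are orthogonal to $V_\Omega$. Hence
$G\Xi_\Omega=G'\sC^{1/2}$, where $G'$ is a standard Gaussian matrix independent
of the restriction of $G$ to $V_\Omega$ and of all entries outside $G$.
Condition on these. Then $P$ is fixed, and by~\eqref{eq:gram}
$\det\sR/\det\sC$ is the Gram determinant of $k$ shifted standard Gaussian
vectors in dimension at least $\Delta$. Gram--Schmidt writes it as a product of
$k$ factors. Given the earlier vectors, each factor is a noncentral $\chi^2$
with at least $\Delta-k$ degrees of freedom. By (A) its moment of order $-k$ is
at most the central one, and
$$
  \bfE(\chi^2_v)^{-k}=\prod_{i=1}^k(v-2i)^{-1}\le(v-2k)^{-k}.
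$$
So $\det\sR/\det\sC$ has conditional moment of order $-k$ at most
$(\Delta-3k)^{-k^2}$.

(ii) Let the $k$ orthonormal columns of $Y$ span the range of the matrix
in~\eqref{eq:gram}, and put $R=Y\rt(F_J-B_J\Xi)$. Then $R\rt R=\sR$. Neither $Y$
nor $R$ depends on $G=B_{J,\Omega}$. If $(F\xi-Bx)_{I_{t'}}=0$, then
$x_\Gamma\in\Xi\xi+V$, and so $Y\rt Gx_\Omega=R\xi$. Such an $x$ exists for every
$\xi$, so $Y\rt G$ has rank $k$ and
$\sC(t',\Omega)\succeq R\rt(Y\rt GG\rt Y)^{-1}R$. Therefore
$$
  \frac{\det\sR}{\det\sC(t',\Omega)}\le\det(Y\rt GG\rt Y)
  \le\Bigl(\frac{\|Y\rt G\|_F^2}{k}\Bigr)^k.
$$
Given $Y$, the columns of $Y\rt G$ are independent centred Gaussians with
covariance at most the identity. So $\|Y\rt G\|_F^2$ is stochastically at most
$\chi^2_{k|\Omega|}$. The claim follows from
$\bfE(\chi^2_{k|\Omega|})^{k^2}\le(k|\Omega|+2k^2)^{k^2}$.

(iii) Column $t+m+1$ of $B$ vanishes on $I_t$, and on $J$ it is a standard
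Gaussian vector $g$ independent of $P$, $Y$ and $\sR$. Adding it to $\Gamma$
replaces $B_JV$ by $B_JV+\R g$. This multiplies $\det\sR$ by
$\beta=1-\|Y\rt g\|^2/\|Pg\|^2$. If $p\ge\Delta$ is the rank of $P$, then $\beta$
has the beta law with parameters $(p-k)/2$ and $k/2$. Hence
$$
  \bfE\,\beta^{-k}=\prod_{i=1}^k\frac{p-2i}{p-k-2i}\le e^{k^2/(\Delta-3k)}.
  \qedhere
$$
\end{proof}

For $c\in[2m,N-m]$ put $\sR_c=\sR(c-m,c-r,[c])$. For this form,
admissibility gives $\Delta=\nu(c-r)-r\ge3r$, so $\Delta-3k\ge r$.

\begin{lemma}\label{lem:chain}
We have $[\sR_{2m}]\ge1$, and $[\sR_{c+1}]\ge e^{-1/r}[\sR_c]$ for
$c\in[2m,N-m)$. If $c\in[2m,N-2m]$ is a near-cut, then
$[\sR_{c+m}]\ge[\sR_c]/(2\cdot10^6\,\theta)$.
\end{lemma}

\begin{proof}
For $c=2m$, the matrix $F_J$ in~\eqref{eq:gram} is a full standard Gaussian
matrix, independent of $P$ and $B_J\Xi$. The Gram--Schmidt argument above gives
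$[\sR_{2m}]\ge r\ge1$. Next, $\sR_{c+1}\succeq\sR(c-m,c-r,[c+1])$, since the
first form has more constraints and more terms. So the second assertion follows
from Lemma~\ref{lem:steps}(iii).

Now let $c$ be a near-cut. Put $\Omega_0=(c,c+m-r]$ and
$\Omega_*=(c+m-r,c+m]$. Applying Lemma~\ref{lem:steps}(ii) to $\sR_c$ gives
$$
  [\sC(c-r,\Omega_0)]\ge[\sR_c]/(2m).
$$
Choose $\ell=\lfloor r/(6k)\rfloor$ disjoint sets
$\Omega_1,\ldots,\Omega_\ell\subseteq\Omega_*$ of size $6k$. Consider the form
$\sR(c-r,c,\Gamma_i)$ with $\Gamma_i=[c+m]\setminus\Omega_i$. Because $c$ is a
near-cut, it has $\Delta=\nu(c)-m+6k\ge5k$. Parts (ii) and (i) of
Lemma~\ref{lem:steps} give
$$
  [\sC(c,\Omega_i)]\ge\frac{[\sR(c-r,c,\Gamma_i)]}{8k}
  \ge\frac14\,[\sC(c-r,\Omega_0)].
$$
The sets $\Omega_i$ are disjoint, so
$\sC(c,\Omega_*)\succeq\sum_i\sC(c,\Omega_i)$. By~\eqref{eq:mink},
$$
  [\sC(c,\Omega_*)]\ge\frac\ell4\,[\sC(c-r,\Omega_0)].
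$$
Finally, Lemma~\ref{lem:steps}(i) applied to $\sR_{c+m}$ gives
$[\sR_{c+m}]\ge r\,[\sC(c,\Omega_*)]$. Altogether
$[\sR_{c+m}]\ge\frac{r\ell}{8m}[\sR_c]$. To conclude, use $r\ge m/81$ and
$\ell\ge r/(12k)\ge r/(36\theta m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
Move from $c=2m$ to $c=N-m$ with Lemma~\ref{lem:chain}. Take a step of length
$m$ at each of the separated near-cuts, and steps of length $1$ elsewhere. By
the choice of $\theta$,
$$
  \log[\sR_{N-m}]\ge-\frac{81N}m+\frac N{6m}\log\frac1{2\cdot10^6\,\theta}
  \ge\frac{14N}m.
$$
Markov's inequality now gives
$$
  \Prob\bigl\{(\det\sR_{N-m})^{1/k}\le e^{13N/m}\bigr\}\le e^{-k^2N/m}.
$$
The matrix $B$ has at most $2sN$ rows, so there are at most $(2es)^N$ sets $I$.
Also $k^2/m\ge\theta^2m\ge1+\log(2es)$ by~\eqref{eq:range}. Hence, outside an
event of probability $e^{-N}$, every admissible $I$ has a coordinate vector
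$\xi$ with $\sR_{N-m}(\xi)\ge e^{13N/m}$.

Let $f=F\xi$ and $x=B_I^{-1}f_I$. The vector $x_{[N-m]}$ satisfies the
constraints defining $\sR_{N-m}(\xi)$, and its residual on $I$ is
$B_Ix_{(N-m,N]}$. So $\sR_{N-m}(\xi)\le\|B\|^2\|x\|^2$. On $\EE$ we have
$\|B\|^2\le4smN\le e^{N/m}$, and the result follows.
\end{proof}

\section{Proofs of the Main Results}

It remains to pass from a large solution to a large entry.

\begin{lemma}\label{lem:tall}
With high probability, $\|Bx\|\ge\|x\|_\infty$ for all $x\in\R^N$.
\end{lemma}

\begin{proof}
A given column has at least $sm/2$ Gaussian entries. On the corresponding rows,
at most $2m$ other columns are nonzero. So its squared distance from the span of
the other columns is stochastically at least a $\chi^2$ with $sm/2-2m$ degrees
of freedom. With high probability all these distances are at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:band}]
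By Theorems~\ref{th:lag} and~\ref{th:cuts}, the set $I$ of pivots is admissible
with high probability. Theorem~\ref{th:fixed} holds for all admissible sets at
once, so some column $f$ of $B'$ has $\|x\|\ge e^{6N/m}$, where
$x=B_I^{-1}f_I$. After $N$ steps, the entries of this column in the unselected
rows are those of $f-Bx$, a vector which vanishes on $I$. With high probability
$\|f\|^2\le4smN$, and Lemma~\ref{lem:tall} gives
$$
  \|f-Bx\|_\infty\ge\frac{N^{-1/2}e^{6N/m}-\sqrt{4smN}}{\sqrt{2sN}}
  \ge e^{5N/m}.
$$
The last step uses $e^{N/m}\ge N^{C_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $m=2W+1$, $N=N_1-m$ and $s=\prod_{l\ge2}\min(N_l,W+1)$. Since $N_2>W$, we
have $m/2\le s\le m^d$. The rest of~\eqref{eq:range} holds if $C$ is large.

The first $N$ columns of $A$ correspond to the points $(x,1,\ldots,1)$ with
$x\le N$. The row of a point $y$ is nonzero in these columns exactly when
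$y_l\le W+1$ for all $l\ge2$ and $y_1\le N+W$. It then has type $y_1-W-1$. These
rows form a tall band $B$ of width $m$ and slope $s$, and no other row is
selected during the first $N$ steps. On the same rows, the columns of the points
$(x,2,1,\ldots,1)$ with $x\le N$ form an independent copy $B'$ of $B$.

By Theorem~\ref{th:band}, with high probability the matrix after $N$ steps has
an entry of modulus at least $e^{5N/m}\ge We^{N_1/W}$. Also
$\max|a_{ij}|\le W$ except with probability $n^2e^{-W^2/2}$. Enlarging $C$ gives
the stated probability.
\end{proof}

\section{Additional Remarks}\label{sec:final}

\noindent{\bf(1)\quad}
Rounding errors do not remove the growth. Assume the standard model of floating
point arithmetic, with unit roundoff $\mathsf u\le1/2$ and no overflow or
underflow.

\begin{proposition}
Under the hypotheses of Theorem~\ref{th:main} there is a constant $C'$ such
that, with probability $1-\Oh(1/n)$, the computed growth factor is at least
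$n^{-C'}\min\{e^{N_1/W},\mathsf u^{-1/3}\}$.
\end{proposition}

\begin{proof}
In exact arithmetic, let $g_j$ be the largest modulus in the reduced matrix
after $j$ steps. Let $M_j$ be the block of $B$ formed by the first $j$ pivot rows
and the first $j$ columns. With probability $1-\Oh(1/n)$ we have
$1\le g_0\le n$, $g_N\ge e^{N_1/W}$, and the following for all $j\le N$.

(a) At step $j$, the pivot exceeds every other candidate in modulus by at least
$n^{-6}$. Indeed, a row of type $j-1$ gives $\tau_j\ge n^{-2}$ except with
probability $n^{-2}$. Given $\FF_{j-1}$, the candidates are independent and have
symmetric log-concave laws. So the modulus of each lies in a given interval
$[(1-n^{-4})a,a]$, with $a>0$, with probability at most $n^{-4}$. Now take a
union bound over pairs of rows and over $j$.

(b) $\|M_j^{-1}\|\le n^{\Oh(1)}(1+g_j)$. To see this, let $B''$ consist of the
rows $p_1,\ldots,p_j$ of $B'$, and let $\Xi=M_j^{-1}B''$. For any unit vector $y$
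depending only on $B$, some coordinate of $y\rt B''$ has variance at least
$1/n$. Taking for $y$ a top right singular vector of $M_j^{-1}$ gives
$\|\Xi\|\ge n^{-3}\|M_j^{-1}\|$, except with probability $n^{-2}$. On the other
hand, pad $\Xi$ with zero rows. The nonzero entries of $B'-B\Xi$ belong to the
reduced matrix, so Lemma~\ref{lem:tall} gives $\|\Xi\|\le n^{\Oh(1)}(1+g_j)$.

Let $\hat g\ge g_0/2$ be the largest modulus of a computed entry. Suppose that
$2\hat g<g_N$ and $\mathsf u\hat g^3\le n^{-C''}$, where $C''$ is large. Let $j$
be the first step with $g_j>2\hat g$. A step at most doubles the largest entry,
so $g_l\le4\hat g$ for all $l\le j$. Suppose that the first $l\le j$ computed
pivots are the exact ones. By Wilkinson's analysis~\cite{Wilk}, the computed
reduced matrix is then the exact Schur complement of $A+E$ for these pivots,
with $\|E\|\le n^{\Oh(1)}\mathsf u\hat g$. By (b), it differs from the true
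reduced matrix by at most $n^{\Oh(1)}\mathsf u\hat g^3<n^{-6}/2$. If $l<j$, then
by (a) the next pivot is also the exact one. By induction, the computed matrix
after $j$ steps has an entry larger than $\hat g$, which is absurd. Hence
$\hat g\ge\min\{g_N/2,(n^{C''}\mathsf u)^{-1/3}\}$, and we divide by the largest
entry of the input.
\end{proof}

Like Theorem~\ref{th:main}, this is a lower bound on growth, the quantity that
enters the backward error bound. We do not prove a lower bound on the error of
an individual computed solution.

\medskip\noindent{\bf(2)\quad}
The growth is compatible with good normwise conditioning as well. The proof uses
only the $2N$ columns of $A$ that contain $B$ and $B'$, so we may replace all
the others by dense Gaussian columns. The argument of Lemma~\ref{lem:tall}, with
$4m$ in place of $2m$, shows that the retained block has smallest singular value
at least $(2N)^{-1/2}$. The other columns, projected on the orthogonal
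complement of its range, form a square standard Gaussian matrix. Hence the new
matrix has $\|A\|\,\|A^{-1}\|\le n^{\Oh(1)}$ with probability $1-\Oh(1/n)$,
while its growth factor still exceeds $e^{N_1/W}$.

\medskip\noindent{\bf(3)\quad}
The order of the columns is essential. If the thin grid of
Corollary~\ref{cor:main}(ii) is numbered along its short side, the
half-bandwidth is less than $(W+1)^2$. Bohte's bound then gives
$\rho(A)\le\exp(\Oh(\log^2n))$ for every nonsingular matrix with that pattern.
Numbering the same grid along its long side gives typical growth at least
$\exp(cn/\log^2n)$.

\medskip\noindent{\bf(4)\quad}
Our constants are enormous, and the theorem does not indicate the sizes at which
the effect becomes visible. The proof also needs a radius that is at least
logarithmic in $n$. It leaves open the typical growth for fixed stencils, such
as the five-point and nine-point ones, and for orderings such as nested
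dissection. It also leaves open the case of periodic band matrices in one
dimension, where there is no large surplus of rows and Lemma~\ref{lem:width} is
not available.

{\small
\begin{thebibliography}{99}

\bibitem{And} T.W.~Anderson. The integral of a symmetric unimodal function over
a symmetric convex set and some probability inequalities. {\em Proc. Amer. Math.
Soc.}, 6:170--176, 1955.

\bibitem{Bohte} Z.~Bohte. Bounds for rounding errors in the Gaussian elimination
for band systems. {\em J. Inst. Math. Appl.}, 16:133--142, 1975.

\bibitem{Bor} C.~Borell. The Brunn--Minkowski inequality in Gauss space.
{\em Invent. Math.}, 30:207--216, 1975.

\bibitem{CC} D.~Cheung and F.~Cucker. Componentwise condition numbers of random
sparse matrices. arXiv:0807.0956, 2008.

\bibitem{Foster} L.V.~Foster. Gaussian elimination with partial pivoting can
fail in practice. {\em SIAM J. Matrix Anal. Appl.}, 15:1354--1362, 1994.

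\bibitem{HT} H.~Huang and K.~Tikhomirov. Average-case analysis of the Gaussian
elimination with partial pivoting. arXiv:2206.01726, 2022.

\bibitem{Liv} G.V.~Livshyts. The smallest singular value of heavy-tailed not
necessarily i.i.d.\ random matrices via random rounding. arXiv:1811.07038, 2018.

\bibitem{RV} M.~Rudelson and R.~Vershynin. No-gaps delocalization for general
random matrices. arXiv:1506.04012, 2015.

\bibitem{Sankar} A.~Sankar. {\em Smoothed analysis of Gaussian elimination}.
PhD thesis, MIT, 2004.

\bibitem{SU} R.~Shah and J.~Urschel. Entry growth in Gaussian elimination.
arXiv:2608.19189, 2026.

\bibitem{Sid} Z.~\v Sid\'ak. Rectangular confidence regions for the means of
multivariate normal distributions. {\em J. Amer. Statist. Assoc.}, 62:626--633,
1967.

\bibitem{SY} D.A.~Spielman and X.~Yu. Large growth happens: Gaussian elimination
with partial pivoting on random matrices. arXiv:2610.08701, 2026.

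\bibitem{TS} L.N.~Trefethen and R.S.~Schreiber. Average-case stability of
Gaussian elimination. {\em SIAM J. Matrix Anal. Appl.}, 11:335--360, 1990.

\bibitem{Urschel} J.~Urschel. On the growth factor of random matrices.
arXiv:2610.06785, 2026.

\bibitem{VT} D.~Viswanath and L.N.~Trefethen. Condition numbers of random
triangular matrices. {\em SIAM J. Matrix Anal. Appl.}, 19:564--581, 1998.

\bibitem{Wilk} J.H.~Wilkinson. Error analysis of direct methods of matrix
inversion. {\em J. ACM}, 8:281--330, 1961.

\bibitem{Wright} S.J.~Wright. A collection of problems for which Gaussian
elimination with partial pivoting is unstable. {\em SIAM J. Sci. Comput.},
14:231--238, 1993.

\end{thebibliography}
}

\end{document}
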